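\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exas}[thm]{Examples}

\newcommand{\kk}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Retracts of varieties covered by affine spaces]
{Retract rational varieties are retracts of varieties covered by affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

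\begin{abstract}
Arzhantsev, Kaliman and Zaidenberg proved that complete uniformly rational
varieties are elliptic in the sense of Gromov, and Banecki extended this to
smooth projective retract rational varieties. We establish a global structure
theorem which implies Banecki's: a smooth projective variety is retract rational
if and only if it is a biregular retract of a smooth projective variety covered
by affine spaces. In particular, every smooth projective rational variety is
such a retract. We also characterize the quasiprojective retracts of varieties
covered by affine spaces. A punctured affine cone is one of them exactly when
its base is retract rational and the polarization is primitive.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, the base field $\kk$ is algebraically closed of characteristic
zero. Varieties are irreducible and separated, and the topology is the Zariski
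topology. A \emph{cell} in a variety is an open subset isomorphic to an affine
space. A variety $X$ is a \emph{retract} of a variety $Y$ if there are morphisms
$\iota\colon X\to Y$ and $r\colon Y\to X$, both defined everywhere, with
$r\circ\iota=\id_X$. For a line bundle $F$ we write $F^\times$ for the
complement of the zero section in its total space.

\subsection{Varieties of class $\cA_0$ and ellipticity}
A variety belongs to \emph{class $\cA_0$} if it is a union of cells. Such
varieties have strong flexibility properties. They are among the basic examples
of algebraically elliptic varieties in Gromov's paper \cite[Sec.~3.5]{Gro89},
and in dimension at least two their universal torsors are flexible
\cite[Theorem~3]{APS14}. Here a smooth variety $X$ is called \emph{elliptic} if
there are a vector bundle $E\to X$ and a morphism $s\colon E\to X$ such that,
for every $x\in X$, the restriction $s|_{E_x}$ sends $0_x$ to $x$ and is a
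submersion at $0_x$.

The class $\cA_0$ contains the smooth complete spherical varieties and the
smooth complete rational varieties with a torus action of complexity one, see
\cite[Sec.~4]{APS14}. However, it is far from containing all smooth projective
rational varieties. Already a smooth intersection of two quadrics in $\PP^5$
has no cell at all.

Ellipticity beyond $\cA_0$ was obtained by local methods. Arzhantsev, Kaliman
and Zaidenberg \cite[Theorem~1.3]{AKZ24} proved it for complete
\emph{uniformly rational} varieties, that is, those covered by open subsets of
affine spaces. In the projective case they also proved it for the punctured
affine cones over these varieties; see \cite{KZ23} and \cite{Kal25} for earlier
and later results on cones.

\subsection{Retract rational varieties}
Following Saltman \cite{Sal84}, a variety $X$ is called \emph{retract rational}
if some dense open subset of $X$ is a retract of an open subset of an affine
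space. This property depends only on the stable birational class of $X$, and it
holds for rational and stably rational varieties. Banecki \cite{Ban24} proved
that every point of a smooth retract rational variety has a neighborhood which
is such a retract. He deduced that smooth projective retract rational varieties
are elliptic, and Kaliman \cite{Kal26} replaced projectivity by completeness.
In these results the retraction depends on the chosen point and is split only
near that point.

\subsection{Main results}
We show that a single global retraction exists, and that its source can be
taken projective and of class $\cA_0$.

\begin{thm}[see Theorem \ref{thm:main}]\label{mthm}
A smooth projective variety is retract rational if and only if it is a retract
of a smooth projective variety of class $\cA_0$.
\end{thm}

\begin{rems}
1. Thus, for smooth projective varieties, being a retract of a variety of class
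$\cA_0$ is a stable birational invariant. In particular, it survives blowups,
blowdowns and flops, whereas membership in $\cA_0$ is not a birational
invariant.

2. A retract of an elliptic variety is elliptic: restrict the bundle $E$ and
compose $s$ with the retraction, cf.\ \cite[Proposition~0.5]{Kal26}. So
Theorem~\ref{mthm} reduces the ellipticity of smooth projective retract rational
varieties to that of varieties of class $\cA_0$. Restricting the retraction to
the cells, one also recovers Banecki's local retractions over $\kk$. The results
of \cite{AKZ24} and \cite{Ban24} are not used in the proof.

3. Gromov asked whether ellipticity is a birational invariant and whether all
smooth complete unirational varieties are elliptic, see \cite[Sec.~3.5]{Gro89}.
We do not settle these two questions. Retracts of varieties of class $\cA_0$ do
not exhaust the projective elliptic varieties, see Examples~\ref{exas}.
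\end{rems}

For noncomplete varieties retract rationality is insufficient, as $\Gm$ shows.
It has to be replaced by the following condition.

\begin{defi}
A \emph{split parametrization} of a variety $X$ is a morphism
$\rho\colon\A^m\to X$ which has a rational section. In other words,
$\rho\circ\sigma=\id_U$ for a dense open subset $U\subset X$ and a morphism
$\sigma\colon U\to\A^m$.
\end{defi}

Theorem~\ref{thm:main} states that a smooth quasiprojective variety is a retract
of a variety of class $\cA_0$ if and only if it has a split parametrization. We
apply this criterion to cones. Call a line bundle \emph{primitive} if it is not
a $d$th tensor power for any $d\ge2$. For an ample line bundle $F$ on $X$, the
variety $F^\times$ is the generalized affine cone over $(X,F)$ with its vertex
removed, see \cite[Sec.~1.6]{AKZ24}.

\begin{thm}\label{thm:cones}
Let $F$ be a line bundle on a smooth projective variety $X$. Then $F^\times$ is
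a retract of a variety of class $\cA_0$ if and only if $X$ is retract rational
and $F$ is primitive.
\end{thm}

Theorem~\ref{mthm} also has a consequence for universal torsors. Recall that a
smooth quasiaffine variety is \emph{flexible} if the group generated by its
$\Ga$-actions acts transitively on it.

\begin{cor}\label{cor:torsor}
The universal torsor over a smooth projective retract rational variety is a
retract of a smooth flexible quasiaffine variety.
\end{cor}

By \cite[Theorem~1.7]{AKZ24}, every complete unirational variety is the image of
a complete uniformly rational variety. Our method yields a source of class
$\cA_0$, at the cost of a larger dimension.

\begin{thm}\label{thm:unirat}
Let $X$ be a complete unirational variety of dimension $n$. Then there are a
smooth projective variety $X'$ of dimension $n$, a surjective morphism $X'\to X$
and integers $a,b\ge0$ such that $X'\times\PP^a\times\PP^b$ belongs to $\cA_0$.
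If $X$ is rational, $X'\to X$ can be taken birational.
\end{thm}

\subsection{The method}
The proof of Theorem~\ref{mthm} has two independent parts. In
Section~\ref{sec:retract} we realize $X$ as a retract of a smooth completion $Y$
of an affine space. The point is to resolve a rational retraction without
blowing up $X$ itself. In Section~\ref{sec:cells} we show that the product of
such a $Y$ with two suitable projective spaces belongs to $\cA_0$. To this end
we embed the boundary divisor locally into an affine space and use the embedding
to build a fibration whose fibers are affine spaces. By a theorem of Asanuma this
fibration is stably trivial. This provides automorphisms which move boundary
points into the cell.

Embedding a divisor locally by a general projection is a known device. It is the
content of Gabber's presentation lemma \cite{CTHK97}, and related projections
are used in \cite[3.5.E]{Gro89} and \cite{Ban24}.

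We use the following standard facts.
\begin{enumerate}
\item[(F1)] In a smooth variety, the complement of a nonempty affine open subset
is the support of a divisor. In a smooth affine variety, the complement of the
support of a divisor is affine.
\item[(F2)] In a vector bundle, or in a torsor under a vector bundle, the
preimage of a cell is a cell. This follows from the Quillen--Suslin theorem.
\item[(F3)] If a smooth variety $Y$ contains a cell $C$, then
$\cO(Y)^*=\kk^*$, and the components of $Y\setminus C$ form a basis of the free
abelian group $\Pic Y$, see \cite[Lemma~1]{APS14}.
\end{enumerate}

\section{Retracts of completions of affine spaces}\label{sec:retract}
The first lemma is an application of the shears of Gromov and Winkelmann
\cite{Gro89,Win90}.

\begin{lem}\label{lem:GW}
Let $Z\subset\A^m$ be a closed subset of codimension at least two and let
$p\in\A^m\setminus Z$. Then there is a birational morphism
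$\beta\colon\A^m\to\A^m\setminus Z$ which is an isomorphism over a neighborhood
of $p$.
\end{lem}

\begin{proof}
We may assume that $p=0$. A general projective line through $0$ misses the
closure $\bar Z\subset\PP^m$. Choose linear coordinates $z_1,\dots,z_m$ such
that the closures of all coordinate axes miss $\bar Z$. The projection which
forgets $z_j$ is then finite on $Z$, so the image of $Z$ is closed, and this
image does not contain the origin. Hence there is a polynomial $q_j$,
independent of $z_j$, with $q_j|_Z=0$ and $q_j(0)=1$.

The shears $z\mapsto z+t_jq_j(z)e_j$ are automorphisms of $\A^m$ which fix $Z$
pointwise. Let $\beta(t_1,\dots,t_m)\in\A^m\setminus Z$ be the result of
applying them to the origin in the order $j=1,\dots,m$. The coordinates of this
point satisfy
\[
z_j=t_j\,q_j(z_1,\dots,z_{j-1},0,\dots,0),\qquad j=1,\dots,m.
\]
Thus $\beta$ is an isomorphism over the open set where
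$\prod_jq_j(z_1,\dots,z_{j-1},0,\dots,0)\ne0$, and this set contains $0$.
\end{proof}

\begin{cor}\label{cor:split}
Suppose that a morphism $\rho\colon\A^m\setminus Z\to X$ has a rational section,
where $Z$ is closed of codimension at least two. Then $X$ has a split
parametrization. In particular, a complete variety is retract rational if and
only if it has a split parametrization.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:GW} to a point $p$ in the image of the section $\sigma$.
Then $\beta^{-1}\circ\sigma$ is a rational section of $\rho\circ\beta$. For the
last assertion, recall that a rational map from $\A^m$ to a complete variety is
regular in codimension one. Conversely, a split parametrization makes $U$ a
retract of $\rho^{-1}(U)$.
\end{proof}

\begin{prop}\label{prop:retract}
Let $X$ be a smooth quasiprojective variety with a split parametrization. Then
there are a smooth quasiprojective variety $Y$ containing a cell and a
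projective morphism $r\colon Y\to X$ which has a section $\iota\colon X\to Y$.
\end{prop}

\begin{proof}
Let $\rho\colon\A^m\to X$ be a morphism with a section
$\sigma=(\sigma_1,\dots,\sigma_m)$ over a dense open subset $U$. In the first
three steps we assume that $X$ is projective.

\emph{Step 1. A rational retraction which is regular on $\A^N$.}
Choose an ample line bundle $L$ and a nonzero section $s$ of $L$ such that
$X_0=\{s\ne0\}$ lies in $U$. After replacing $L$ and $s$ by their powers we may
assume that $L$ is very ample and that the $s\sigma_j$ extend to global sections
of $L$. Complete the sections
\[
x_0=s,\quad x_1=s\sigma_1,\quad\dots,\quad x_m=s\sigma_m
\]
to a spanning set $x_0,\dots,x_N$ of $H^0(X,L)$. This embeds $X$ in $\PP^N$ so
that $X\cap\A^N=X_0$, where $\A^N=\{x_0\ne0\}$. Composing $\rho$ with the
projection to the first $m$ coordinates we get a morphism
$\rho'\colon\A^N\to X\subset\PP^N$ which is the identity on $X_0$.

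Write $\rho'=(f_0:\ldots:f_N)$, where the $f_j$ are forms of the same degree $e$
without common zeros in $\A^N$. On $X$ we have
\begin{equation}\label{eq:prop}
f_jx_l=f_lx_j\qquad\text{for all } j,l.
\end{equation}
Put $h_j=f_j/x_j^e$. By \eqref{eq:prop}, the function $h_j$ has no zeros on
$X_0\cap\{x_j\ne0\}$, and $h_j=(x_l/x_j)^{e-1}h_l$ on $X\cap\{x_jx_l\ne0\}$.
Hence the $h_j$ are local equations of an effective Cartier divisor $\Delta$ on
$X$, which is disjoint from $\A^N$.

\emph{Step 2. Blowing up $\Delta$.}
We regard $\Delta$ as a closed subscheme of $\PP^N$, possibly singular and
nonreduced. Let $Y_1\to\PP^N$ be the blowup along $\Delta$. It is an isomorphism
over $\A^N$. Since $\Delta$ is a Cartier divisor on $X$, the strict transform of
$X$ is isomorphic to $X$. We obtain a closed embedding $\iota\colon X\to Y_1$.

We claim that $Y_1$ is smooth and $\rho'$ is regular at $\iota(x)$ for every
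$x\in X$. Choose $j$ with $x_j(x)\ne0$. If $x\notin\Delta$, then $f_j(x)\ne0$
and the claim is clear. Let $x\in\Delta$. Take an affine neighborhood
$\Omega\subset\{x_j\ne0\}$ of $x$ in $\PP^N$ in which the ideal of $X$ is
generated by functions $g_1,\dots,g_c$ whose differentials at $x$ are linearly
independent. The ideal of $\Delta$ in $\Omega$ is $(h_j,g_1,\dots,g_c)$. The
chart $\Omega'$ of the blowup which corresponds to $h_j$ is an $N$-dimensional
closed subvariety of the scheme
\[
\Sigma=\{g_1=h_jw_1,\ \dots,\ g_c=h_jw_c\}\subset\Omega\times\A^c.
\]
The functions $w_i=g_i/h_j$ vanish on $(X\cap\Omega)\setminus\Delta$, so
$\iota(x)=(x,0)\in\Omega'$. At this point $h_j=w_i=0$, and therefore
$d(g_i-h_jw_i)=dg_i$. Thus $\Sigma$ is smooth of dimension $N$ at $\iota(x)$ and
coincides with $\Omega'$ near $\iota(x)$.

Furthermore, \eqref{eq:prop} gives
$f_l/x_j^e=h_jx_l/x_j+\sum_ia_{li}g_i$ with $a_{li}\in\cO(\Omega)$. Hence the
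functions
\[
f_l/f_j=x_l/x_j+\sum_ia_{li}w_i
\]
are regular on $\Omega'$. The claim follows.

\emph{Step 3. Resolution.}
Let $Y_2\subset Y_1\times X$ be the closure of the graph of $\rho'$. Let
$Y\to Y_2$ be a projective resolution of singularities which is an isomorphism
over the smooth locus \cite{Hir64}. By Step~2, the morphism $Y\to Y_1$ is an
isomorphism over a neighborhood of $\A^N\cup\iota(X)$. So $Y$ contains the cell
$\A^N$, and $\iota$ lifts to $Y$. The projection $r\colon Y\to X$ extends
$\rho'$. The equality $r\circ\iota=\id$ holds on $X_0$, hence on $X$.

\emph{Step 4. The general case.}
Apply the above to a smooth projective completion $\bar X$ of $X$ and to the
same $\rho$. We get $\bar r\colon\bar Y\to\bar X$. The open subset
$Y=\bar r^{-1}(X)$ contains $\iota(X)$. It also contains the cell $\A^N$, since
$\bar r(\A^N)=\rho(\A^m)\subset X$.
\end{proof}

\section{From one cell to a covering by cells}\label{sec:cells}
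\subsection{An affine fibration across the boundary}
We need two known theorems. The first is a part of Gabber's presentation lemma.

\begin{thm}[{\cite[Theorem~3.1.1]{CTHK97}}]\label{thm:Gabber}
Let $J$ be a smooth affine variety of dimension $N$, let $D\subset J$ be a
reduced divisor and let $y\in D$. Then there are a morphism
$p=(p',p'')\colon J\to\A^{N-1}\times\A^1$ and an affine open neighborhood $B$ of
$p'(y)$ such that, for $D_B=D\cap p'^{-1}(B)$,
\begin{enumerate}
\item[{\rm (a)}] $D_B$ is finite over $B$;
\item[{\rm (b)}] $p$ is \'etale at every point of $D_B$;
\item[{\rm (c)}] $p$ restricts to a closed embedding $D_B\to B\times\A^1$.
\end{enumerate}
\end{thm}

\begin{thm}[Asanuma {\cite[Theorem~3.4]{Asa87}}]\label{thm:Asanuma}
Let $S\to T$ be a flat morphism of affine varieties. Assume that the fiber over
every point of the scheme $T$, closed or not, is an affine $N$-space over the
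residue field. Then for some $l,m\ge0$ the variety $S\times\A^m$ is isomorphic
over $T$ to the total space of a vector bundle on $T\times\A^l$.
\end{thm}

If $T$ is open in an affine space, then $K_0(T\times\A^l)=\mathbb Z$, so every
vector bundle on $T\times\A^l$ is stably trivial. In this case, after increasing
$m$, we get an isomorphism over $T$
\begin{equation}\label{eq:Asanuma}
S\times\A^m\simeq T\times\A^{N+m}.
\end{equation}

\begin{lem}\label{lem:cylinder}
Let $J$ be a smooth affine variety of dimension $N$ with a cell $C$. Let $D$ be
the reduced divisor $J\setminus C$, and let $\pi\colon V\to J$ be the vector
bundle with sheaf of sections $\cO_J(-2D)^{\oplus N}$. Then for every $y\in D$
there are $m\ge0$ and an affine open subset $W_0\subset V\times\A^m$ with a
$\Ga$-action such that the image in $J$ of some orbit contains $y$ and meets $C$.
\end{lem}

\begin{proof}
Take $p$ and $B$ as in Theorem~\ref{thm:Gabber}. Put $T=B\times\A^1$ and
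$D'=p(D_B)$. Since $\cO(T)$ is factorial, the reduced divisor $D'$ has an
equation $g\in\cO(T)$.

The inclusion $\cO_J(-2D)\subset\cO_J$ defines a morphism
$(\pi,\varepsilon)\colon V\to J\times\A^N$. If $\delta$ is a local equation of
$D$, then $\varepsilon=\delta^2w$ in suitable linear coordinates
$w=(w_1,\dots,w_N)$ on the fibers of $\pi$. Consider the morphism
\[
q=p\circ\pi+\varepsilon\colon V\to\A^N
\]
and the affine open subset $V_T=q^{-1}(T)$. On $\pi^{-1}(D)$ we have
$q=p\circ\pi$. Therefore
\[
E:=V_T\cap\pi^{-1}(D)=\pi^{-1}(D_B).
\]

The morphism of schemes $p^{-1}(D')\to D'$ is \'etale along $D_B$, and it maps
the closed subscheme $D_B$ isomorphically onto $D'$. Hence $D_B$ is open in
$p^{-1}(D')$. This means that $g\circ p$ is a local equation of $D$ at every
point of $D_B$. At the points of $E$ we have
\[
g\circ q\equiv g\circ p\circ\pi\pmod{\delta^2},
\]
so there $g\circ q$ equals $\delta$ times a unit. Thus the divisor of $g\circ q$
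on $V_T$ has the form $E+R$, where $R$ is effective and disjoint from $E$. By
(F1), the open subset $S=V_T\setminus\operatorname{Supp}R$ is affine.

Let us determine the fibers of $q\colon S\to T$. The scheme-theoretic preimage
of $D'$ is $E$, which is a vector bundle of rank $N$ over $D_B\simeq D'$. The
preimage of $T\setminus D'$ in $S$ equals its preimage in $V$, and it lies in
$\pi^{-1}(C)$. The morphism
\[
(\pi,q)\colon\pi^{-1}(C)\to C\times\A^N
\]
is an isomorphism, and it identifies this preimage with
$C\times(T\setminus D')$. Since $C\simeq\A^N$, the fiber of $S\to T$ over every
point of the scheme $T$ is an affine $N$-space. The varieties $S$ and $T$ are
smooth of dimensions $2N$ and $N$, so $S\to T$ is also flat.

By \eqref{eq:Asanuma}, for some $m$ there is an isomorphism over $T$
\[
W_0:=S\times\A^m\simeq B\times\A^1\times\A^{N+m}.
\]
Let $\Ga$ act on $W_0$ by translations of the factor $\A^1$. Since $y\in D_B$,
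there is a point of $E\times\A^m\subset W_0$ over $y$. Its orbit maps onto the
line $\{p'(y)\}\times\A^1\subset T$. This line is not contained in $D'$, because
$D'$ is finite over $B$. The points of the orbit which map to $T\setminus D'$
lie over $C$.
\end{proof}

\subsection{Moving the cell}
The action in Lemma~\ref{lem:cylinder} is defined only on an open subset. To
extend it, we pass to a line bundle on which the complement of this subset
becomes principal. This idea comes from the theory of cylinders, cf.\
\cite[Sec.~3]{APS14} and \cite{Dub15}.

\begin{lem}\label{lem:extend}
Let $W$ be a smooth affine variety and let $W_0\subset W$ be an affine open
subset with a $\Ga$-action. If $w_0,w_1\in W_0$ lie in the same orbit, then for
some $k$ there is an automorphism of $W\times\A^k$ which sends a point over
$w_0$ to a point over $w_1$.
\end{lem}

\begin{proof}
By (F1), the ideal sheaf $M\subset\cO_W$ of $W\setminus W_0$ is invertible.
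Choose a locally free sheaf $M'$ with $M\oplus M'\simeq\cO_W^{\oplus(k-1)}$, and
put $M''=M'\oplus\cO_W$. Then $M\oplus M''\simeq\cO_W^{\oplus k}$. Moreover,
$M''$ is free on $W_0$, since $M|_{W_0}=\cO_{W_0}$.

Identify $W\times\A^k$ with the vector bundle whose sheaf of sections is
$M\oplus M''$. The homomorphism $M\oplus M''\to M\subset\cO_W$ defines a function
$f\in A=\cO(W\times\A^k)$ which vanishes over $W\setminus W_0$. There is an
isomorphism over $W_0$
\[
\{f\ne0\}\simeq W_0\times\Gm\times\A^{k-1}
\]
under which $f$ is the coordinate on $\Gm$. The $\Ga$-action on the first factor
corresponds to a locally nilpotent derivation $\partial$ of $A_f$ with
$\partial f=0$. As $A$ is finitely generated, $f^l\partial$ preserves $A$ for
large $l$. This derivation is locally nilpotent, because
$(f^l\partial)^n=f^{ln}\partial^n$. The resulting $\Ga$-action on $W\times\A^k$
agrees with the previous one on $\{f=1\}$, which proves the lemma.
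\end{proof}

\begin{prop}\label{prop:cover}
Let $Y$ be a smooth quasiprojective variety which contains a cell. Then
$Y\times\PP^a\times\PP^b$ belongs to $\cA_0$ for some $a,b\ge0$.
\end{prop}

\begin{proof}
Choose sections $s_0,\dots,s_a$ of an ample line bundle on $Y$ such that the
open sets $\{s_i\ne0\}$ are affine and cover $Y$. They define an affine morphism
$Y\to\PP^a$. Following Jouanolou \cite{Jou73}, put
\[
J=\Big\{(y,\xi)\in Y\times\PP^a\ \Big|\ \sum_i\xi_is_i(y)\ne0\Big\}.
\]
This is the preimage, under an affine morphism, of the complement of an ample
divisor in $\PP^a\times\PP^a$. Hence $J$ is affine. The projection $J\to Y$ is a
torsor under a vector bundle. By (F2), $J$ contains a cell $C$.

We claim that for every $y\in J$ there are $b\ge0$ and a cell in $J\times\A^b$
whose image in $J$ contains $y$. We may assume that $y\notin C$. Take
$W=V\times\A^m$ and $W_0$ as in Lemma~\ref{lem:cylinder}. By
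Lemma~\ref{lem:extend}, some automorphism $\alpha$ of $W\times\A^k$ sends a point
over $y$ into the preimage $C'$ of $C$. By (F2), $C'$ is a cell. Thus
$\alpha^{-1}(C')$ is a cell in $V\times\A^{m+k}$ whose image in $J$ contains $y$.
Since $J$ is affine, $V$ is a direct summand of a trivial bundle $J\times\A^l$.
Then
\[
J\times\A^{l+m+k}\to V\times\A^{m+k}
\]
is a vector bundle, compatible with the projections to $J$. By (F2) again, the
preimage of $\alpha^{-1}(C')$ is the required cell.

The translates of this cell along $\A^b$ cover $J_y\times\A^b$, where $J_y$ is
its image in $J$, an open neighborhood of $y$. Finitely many of the $J_y$ cover
$J$, and $b$ can always be increased. Hence $J\times\A^b$ belongs to $\cA_0$ for
large $b$.

Finally, $J\times\A^b$ is an open subset of $Y\times\PP^a\times\PP^b$ which maps
onto $Y$. Its translates under $\mathrm{PGL}_{a+1}\times\mathrm{PGL}_{b+1}$
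therefore cover $Y\times\PP^a\times\PP^b$.
\end{proof}

\section{Retracts of varieties of class $\cA_0$}
\subsection{The main theorem}
The following statement contains Theorem~\ref{mthm}.

\begin{thm}\label{thm:main}
For a smooth quasiprojective variety $X$ the following conditions are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $X$ has a split parametrization.
\item[{\rm (ii)}] There are a quasiprojective variety $Y$ of class $\cA_0$ and a
projective morphism $Y\to X$ which has a section.
\item[{\rm (iii)}] $X$ is a retract of a variety of class $\cA_0$.
\end{enumerate}
If $X$ is projective, then so is the variety $Y$ in {\rm (ii)}, and these
conditions hold if and only if $X$ is retract rational.
\end{thm}

\begin{proof}
Assume (i). Proposition~\ref{prop:retract} gives a projective morphism $Y_0\to X$
with a section, where $Y_0$ is smooth, quasiprojective and contains a cell. By
Proposition~\ref{prop:cover}, $Y=Y_0\times\PP^a\times\PP^b$ belongs to $\cA_0$ for
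suitable $a,b$. The composition $Y\to Y_0\to X$ is projective and has a section.
This proves (ii), which clearly implies (iii).

Assume (iii), with morphisms $\iota\colon X\to Y$ and $r\colon Y\to X$. Choose a
cell $C\subset Y$ which meets $\iota(X)$. Then $r|_C$ is a split parametrization,
so (i) holds. The last assertion follows from Corollary~\ref{cor:split}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torsor}]
Write the given variety $X$ as a retract of a projective variety $Y$ of class
$\cA_0$. Multiplying $Y$ by $\PP^2$ we may assume that $\dim Y\ge2$. By (F3),
\[
\Pic Y=r^*\Pic X\oplus\ker\iota^*
\]
is a direct sum of free abelian groups of finite rank. Choose bases
$F_1,\dots,F_k$ of $\Pic X$ and $G_1,\dots,G_l$ of $\ker\iota^*$. The universal
torsor $\hat X$ is the fiber product of the $F_i^\times$ over $X$. Likewise,
$\hat Y$ is the fiber product of the $(r^*F_i)^\times$ and the $G_j^\times$ over
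$Y$. Trivializations of the $\iota^*G_j$ provide a section of the natural
morphism $\hat Y\to\hat X$. By \cite[Theorem~3]{APS14}, the smooth quasiaffine
variety $\hat Y$ is flexible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unirat}]
By Chow's lemma it suffices to treat a projective $X$. Take a dominant rational
map $\A^n\dashrightarrow X$, birational if $X$ is rational. It is regular in
codimension one. Composing it with the morphism of Lemma~\ref{lem:GW} we obtain a
dominant morphism $\A^n\to X$ of the same degree. Let $X'$ be a projective
resolution of the closure of its graph in $\PP^n\times X$ which is an isomorphism
over the smooth locus. Then $X'$ contains a cell, and
Proposition~\ref{prop:cover} applies.
\end{proof}

\subsection{Cones}
By Theorem~\ref{thm:main}, the main task is to construct a split parametrization.

\begin{lem}\label{lem:cone}
Let $Y$ be a smooth projective variety with a cell $C=\A^N$, and let $G$ be a
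primitive line bundle on $Y$. Then $G^\times$ has a split parametrization.
\end{lem}

\begin{proof}
Let $D_1,\dots,D_l$ be the components of $Y\setminus C$. By (F3), $G$ has a
rational section $\theta$ with divisor $\sum_im_iD_i$, and
$\gcd(m_1,\dots,m_l)=1$.

For each $i$ choose an affine open subset $U_i\subset Y$ such that
$U_i\setminus C$ is a nonempty smooth open subset of $D_i$ which misses the other
$D_j$ and has an equation $\delta_i\in\cO(U_i)$. Choose an arc
$\gamma_i\colon\Spec\kk[[\tau]]\to U_i$ with $\delta_i(\gamma_i)=\tau$. Its
generic point lies in $C$, so we can view it as a vector
$\gamma_i(\tau)\in\kk((\tau))^N$. Fix a finite set of generators of the algebra
$\cO(U_i)$ which includes $\delta_i$. Each generator $\varphi$ is a quotient of two
polynomials on $C$ whose denominator is nonzero at $\gamma_i(\tau)$, and
$\varphi(\gamma_i(\tau))\in\kk[[\tau]]$. Expanding the numerator and the
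denominator, we see that for all sufficiently large $M$
\begin{equation}\label{eq:arc}
\varphi\big(\gamma_i(\tau)+\tau^Mv\big)=
\frac{\varphi(\gamma_i(\tau))+\tau^2P_\varphi(v)}{1+\tau^2Q_\varphi(v)},
\qquad P_\varphi,Q_\varphi\in\kk[[\tau]][v_1,\dots,v_N].
\end{equation}
Fix $M$ such that \eqref{eq:arc} holds for all $i$ and $\varphi$, and such that
$\tau^M\gamma_i(\tau)\in\kk[[\tau]]^N$ for all $i$. Let $\Gamma_i\in\kk[\tau]^N$
be congruent to $\tau^M\gamma_i(\tau)$ modulo $\tau^{2M}$.

By Lemma~\ref{lem:GW} there is a birational morphism
$u\mapsto(t_1(u),\dots,t_l(u))$ of $\A^l$ to itself whose image contains no point
with two vanishing coordinates. The polynomials $t_1,\dots,t_l$ are then pairwise
comaximal. Put $t_0=t_1\cdots t_l$. By the Chinese remainder theorem there is
$\Phi\in\kk[u]^N$ with
\[
\Phi\equiv(t_0/t_i)^M\,\Gamma_i(t_i)\pmod{t_i^{2M}},\qquad i=1,\dots,l.
\]
For $(u,v)\in\A^l\times\A^N$ with $t_0(u)\ne0$ put
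\[
z=t_0^{-M}\Phi+t_0^Mv\in C,\qquad \lambda=\prod_{i=1}^lt_i^{-m_i},\qquad
\rho(u,v)=\lambda\,\theta(z)\in G^\times.
\]

We claim that the rational map $\rho\colon\A^{l+N}\dashrightarrow G^\times$ is
regular in codimension one. Let $O$ be the local ring of $\A^{l+N}$ at the generic
point of a component of $\{t_i=0\}$, where $i\ge1$, and let $\hat O$ be its
completion. The $t_j$ with $j\ne0,i$ are units in $O$. The substitution
$\tau\mapsto t_i$ defines a homomorphism $\kk[[\tau]]\to\hat O$, and by the choice
of $\Phi$
\[
z\in\gamma_i(t_i)+t_i^M\hat O^N.
\]
By \eqref{eq:arc}, each rational function $\varphi(z)$ lies in $\hat O$, hence in
$O$, and $\delta_i(z)/t_i$ is a unit. Thus $z$ defines a morphism
$\Spec O\to U_i$. Now
\[
\rho=\big(\lambda\,\delta_i(z)^{m_i}\big)\cdot\big(\delta_i^{-m_i}\theta\big)(z),
\]
where the first factor is a unit in $O$, and $\delta_i^{-m_i}\theta$ is a nowhere
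vanishing section of $G$ over $U_i$. This proves the claim.

The map $(u,v)\mapsto(t_1,\dots,t_l,z)$ is birational onto $\Gm^l\times C$. Since
$\gcd(m_1,\dots,m_l)=1$, the character $\lambda$ is the projection of $\Gm^l$ onto
a direct factor. So $\rho$ is birationally equivalent over $G^\times$ to the
projection $G^\times\times\Gm^{l-1}\to G^\times$. A general constant section of the
latter gives a rational section of $\rho$. It remains to apply
Corollary~\ref{cor:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
Let $X$ be retract rational and $F$ primitive. By Corollary~\ref{cor:split} and
Proposition~\ref{prop:retract}, there is a retraction $r\colon Y\to X$, where $Y$ is
smooth, projective and contains a cell. The line bundle $G=r^*F$ is primitive
because $\iota^*G=F$, and $F^\times$ is a retract of $G^\times$. By
Lemma~\ref{lem:cone} and Theorem~\ref{thm:main}, $G^\times$ is a retract of a
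variety of class $\cA_0$. Hence so is $F^\times$.

Conversely, let $F^\times$ be a retract of a variety of class $\cA_0$. Then it has a
split parametrization. Since $F^\times\to X$ has a local section through every
point, $X$ has a split parametrization too, and so it is retract rational. By (F3),
the group $\Pic F^\times=\Pic X/\mathbb ZF$ is torsion free, and
$\cO(F^\times)^*=\kk^*$. Suppose that $F=F_0^{\otimes d}$ with $d\ge2$. Then the
class of $F_0$ in $\Pic F^\times$ is zero, so $F_0=F^{\otimes e}$ for some integer
$e$. Thus $F^{\otimes(de-1)}$ is trivial, where $de-1\ne0$. A trivialization gives
a nonconstant invertible function on $F^\times$, a contradiction.
\end{proof}

\section{Examples}
We finish by indicating the scope of the results over $\kk=\mathbb C$.

\begin{exas}\label{exas}
1. Smooth intersections of two quadrics in $\PP^5$ and smooth rational cubic
fourfolds contain no cell, see \cite[Sec.~1.4]{AKZ24} and the references there. By
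Theorem~\ref{mthm}, each of them is nevertheless a retract of a smooth projective
variety covered by cells. The hyperplane class generates the Picard group, so
Theorem~\ref{thm:cones} applies to their punctured affine cones.

2. The same conclusions hold for the stably rational smooth cubic threefolds found
by Tschinkel and Zhang \cite{TZ26}. These are irrational by \cite{CG72}.

3. Gong, Liang and Xu \cite{GLX26} constructed a smooth projective sixfold $X$ which
is retract rational but not stably rational. It is a retract of a projective variety
of class $\cA_0$, although no product of $X$ with a rational variety contains a
cell. So the retraction in Theorem~\ref{mthm} cannot in general be the projection of
such a product.

4. For $X=\PP^1$ and $F=\cO(-d)$ with $d\ge1$, the punctured cone is
$(\A^2\setminus\{0\})/\mu_d$. It is elliptic for every $d$ by
\cite[Theorem~1.3]{AKZ24}. By Theorem~\ref{thm:cones}, it is a retract of a variety
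of class $\cA_0$ only for $d=1$.

5. A very general quartic double solid is elliptic \cite{DKZ26}. It has no Chow
decomposition of the diagonal \cite{Voi15}, and so it is not retract rational. Hence
it is not a retract of a variety of class $\cA_0$.
\end{exas}

\end{document}
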